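\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\AhA}{A\times\widehat{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[The Wehrl conjecture on LCA groups in quantitative form]{The Wehrl conjecture on locally compact Abelian groups in quantitative form}
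\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Wehrl entropy on an arbitrary locally compact Abelian group $\R^d\times A_0$, where $A_0$ contains a compact open subgroup. Both the reference vector and the density operator are arbitrary. We show that the minimizers are exactly the products of a Gaussian and a stabilizer state, paired with one of their own coherent states, and that the entropy deficit controls the infidelity to these pairs, with the optimal exponent. The same holds for the R\'enyi--Wehrl entropy of every order $p>1/2$, and for $p>1$ a single constant works for all groups and all dimensions. If $d\geq1$ this range is optimal: the estimate fails for $p=1/2$, and for $p<1/2$ the pairs above are no longer minimizers. If $d=0$ we obtain a quantitative form of Nicola's theorem, for every concave function, with an absolute constant.
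\end{abstract}

\subjclass[2020]{81P45, 81S30, 43A25}
\keywords{Wehrl entropy, stabilizer states, locally compact Abelian groups, Lieb's uncertainty inequality, stability}

\maketitle

\section{Introduction and discussion of the main results}

Let $A$ be a locally compact Abelian (LCA) group, with dual $\hA$. By the structure theorem \cite[Theorem 24.30]{HR} we may write
\[
A=\R^d\times A_0,
\]
where $A_0$ has a compact open subgroup and $d\geq0$ is determined by $A$. The phase space $\AhA$ acts on $L^2(A)$ through the shifts
\[
\pi(x,\xi)\psi(y)=\xi(y)\psi(y-x).
\]
A unit vector $\phi\in L^2(A)$, the \emph{window}, generates the coherent states $\phi_z=\pi(z)\phi$. The Husimi function of a density operator $\rho$ and its generalized Wehrl entropy are
\[
u_{\phi,\rho}(z)=\bra{\phi_z}\rho\ket{\phi_z},\qquad
\cE_G(\phi,\rho)=\int_{\AhA}G(u_{\phi,\rho}(z))\,dz,
\]
where $G:[0,1]\to\R$ is concave and $G(0)=0$. The measure $dz$ is the product of two dual Haar measures, so that $\int u_{\phi,\rho}\,dz=1$. Wehrl's entropy \cite{Wehrl} corresponds to $G(t)=-t\log t$.

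\subsection{The minimization problem}
Nicola \cite[Theorem 1.5]{N24} proved that $\cE_G(\phi,\rho)\geq G(1)$. For nonlinear $G$ he showed that equality holds exactly when $\phi$ is a stabilizer state and $\rho=\ket{\phi_z}\bra{\phi_z}$ for some $z$. This requires $d=0$. Here we remove that restriction, and we replace the description of the minimizers by a quantitative estimate.

We first introduce the candidate minimizers. A \emph{Gaussian} on $\R^d$ is a function $\exp(-x\cdot Mx+b\cdot x+c)$ with complex coefficients, where $M$ is symmetric and $\re M>0$. By \cite[Theorem 1.4]{N24}, the \emph{stabilizer states} of $A_0$ are the normalized translates of the functions that vanish outside a compact open subgroup and restrict to a character of second degree on it.

\begin{definition}
We denote by $\fS$ the set of unit vectors $g\otimes s_0\in L^2(A)$, with $g$ a Gaussian on $\R^d$ and $s_0$ a stabilizer state of $A_0$. For a window $\phi$ and a density operator $\rho$ we set
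\[
D(\phi,\rho)=\inf_{s\in\fS,\ z\in\AhA}\Big[\big(1-|\langle s,\phi\rangle|^2\big)+\big(1-\bra{s_z}\rho\ket{s_z}\big)\Big].
\]
\end{definition}

We also define the \emph{entropy deficit} of order $p>0$ by
\[
\Delta_p(\phi,\rho)=\frac{1}{1-p}\Big(p^d\int u_{\phi,\rho}^p\,dz-1\Big)\qquad (p\neq1),
\]
\[
\Delta_1(\phi,\rho)=-\int u_{\phi,\rho}\log u_{\phi,\rho}\,dz-d .
\]
It vanishes if $\phi\in\fS$ and $\rho=\ket{\phi_z}\bra{\phi_z}$.

Let us recall what is known. On $\R^d$, Lieb \cite{Lieb90} proved that $\Delta_p\geq0$ for $p\geq1/2$. His inequalities were carried over to LCA groups by Gr\"ochenig \cite{Gr}, and the elements of $\fS$ were observed to be optimizers in \cite[Proposition 7.5]{N23}. The Euclidean optimizers were studied in \cite{Lieb90,Werner}. For $p=1$ their characterization was stated without proof by Lieb, and has just been proved by Gr\"ochenig, Nicola and Shafkulovska \cite{GNS}.

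More is known if the window is a \emph{fixed} Gaussian. Wehrl's conjecture was then proved in \cite{Lieb78}, and for all concave $G$ in \cite{LS}; the minimizers were found in \cite{Carlen,Frank,KNOT}, and a sharp stability estimate is due to Frank, Nicola and Tilli \cite{FNT}. Zelenov \cite{Z} treated Wehrl's entropy on LCA groups for a vacuum window.

We are not aware of a classification of the minimizers when both factors of $A$ are present, nor of a quantitative form of Lieb's entropy bound for arbitrary windows, even on $\R$.

\subsection{Main results}

\begin{theorem}\label{teo main}
Let $A=\R^d\times A_0$ be any LCA group and let $p>1/2$. For every unit vector $\phi\in L^2(A)$ and every density operator $\rho$,
\begin{equation}\label{eq main}
\Delta_p(\phi,\rho)\geq c\,D(\phi,\rho).
\end{equation}
The constant $c>0$ depends only on $p$ if $p>1$, and only on $p$ and $d$ if $1/2<p\leq1$. Moreover $\Delta_p(\phi,\rho)=0$ if and only if $\phi\in\fS$ and $\rho=\ket{\phi_z}\bra{\phi_z}$ for some $z\in\AhA$.
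\end{theorem}

In particular, on every LCA group,
\[
-\int_{\AhA}u_{\phi,\rho}\log u_{\phi,\rho}\,dz\ \geq\ d+c_d\,D(\phi,\rho).
\]
The theorem also shows that $\fS$ does not depend on the chosen splitting of $A$. When $d=0$, it yields the following strengthening of \cite[Theorem 1.5]{N24}.

\begin{corollary}\label{cor main}
There is an absolute constant $c>0$ such that, if $A$ has a compact open subgroup and $G:[0,1]\to\R$ is concave with $G(0)=0$, then
\[
\cE_G(\phi,\rho)\geq G(1)+c\,\big(2G(1/2)-G(1)\big)\,D(\phi,\rho)
\]
for all $\phi$ and $\rho$.
\end{corollary}

Note that $2G(1/2)-G(1)>0$ unless $G$ is linear. When $d\geq1$, neither the range of $p$ nor the power of $D$ in Theorem \ref{teo main} can be improved.

\begin{theorem}\label{teo sharp}
Let $d\geq1$. There are windows $\phi_\epsilon$ and pure states $\rho_\epsilon$ such that, as $\epsilon\to0^+$, we have $D(\phi_\epsilon,\rho_\epsilon)\asymp\epsilon^2$ and
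\[
\Delta_p(\phi_\epsilon,\rho_\epsilon)=\frac{2(2p-1)}{p}\,\epsilon^2+O(\epsilon^3)\qquad\text{for every }p>0 .
\]
Hence \eqref{eq main} fails if $D$ is replaced by $D^\theta$ with $\theta<1$, it fails for $p=1/2$, and $\Delta_p$ takes negative values for every $p<1/2$.
\end{theorem}

Werner \cite{Werner} had already shown that Gaussian pairs on $\R^d$ are not optimal for every concave $G$. Theorem \ref{teo sharp} identifies the exponent at which this occurs among the powers. Together with Theorem \ref{teo main} and Corollary \ref{cor main}, it shows that a pair $(\phi,\rho)$ minimizing all the entropies $\cE_G$ at once exists if and only if $A$ has a compact open subgroup.

For $p=2$ there are earlier results in the same direction. The integral $\int|\langle\phi_z,\phi\rangle|^4dz$ is the eighth power of the Gowers $U^3$ norm of $\phi$, whose near-extremizers were described qualitatively in \cite{ET,Neuman}. For systems of qudits, related estimates underlie stabilizer testing \cite{GNW}. Christ \cite{ChristHY} proved the stability of the sharp Hausdorff--Young inequality; we do not use his result.

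\subsection{The method, and what remains open}
Near the minimizers we compute the second variation, in the manner of Bianchi and Egnell \cite{BE}; see \cite{NRT} for this approach with a fixed window. The main point is to exclude near-minimizers elsewhere, uniformly in $A$. For $d=0$ we adapt Fournier's argument \cite{Fournier}. For $d\geq1$ we prove a maximum principle (Proposition \ref{pro max}). We multiply both vectors by narrower and narrower Gaussians, apply the steps of Lieb's proof \cite{Lieb90} to each small increment, and conclude that the deficit far from the minimizers is controlled by the deficit on a small shell around them and by the case $d=0$. The use of a flow to pass from local to global stability comes from \cite{ChristRS,DEFFL}. Our deformation is akin to Eldan's stochastic localization \cite{Eldan} and to the heat flow proof of Young's inequality \cite{BB}.

We have not been able to decide whether $c$ can be taken independent of $d$ for $1/2<p\leq1$; the dependence enters only in Step 4 of the proof of Proposition \ref{pro local}. We do not compute the best constants, and we do not classify the minimizers at the endpoint $p=1/2$.

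\section{Tools from harmonic analysis}\label{sec tools}

\subsection{Notation}
Inner products are linear in the second argument, and $\|\cdot\|$ is the $L^2$ norm. The coherent state transform
\[
V_\phi\psi(z)=\langle\pi(z)\phi,\psi\rangle
\]
is continuous, vanishes at infinity, is bounded by $\|\phi\|\|\psi\|$, and satisfies
\begin{equation}\label{eq moyal}
\int\overline{V_{\phi_1}\psi_1}\,V_{\phi_2}\psi_2\,dz=\langle\phi_2,\phi_1\rangle\langle\psi_1,\psi_2\rangle ;
\end{equation}
see \cite{Gr,N24}. Shifting $\phi$ or $\psi$ translates $|V_\phi\psi|$. Our integrands are supported in $\sigma$-compact sets, so Fubini's theorem and Minkowski's integral inequality apply.

If $\rho=\ket\psi\bra\psi$, then $u_{\phi,\rho}=|V_\phi\psi|^2$ and we write $\Delta_p(\phi,\psi)$ for the deficit. A \emph{matched pair} is a pair $(s,s')$ with $s\in\fS$ and $s'=e^{i\theta}\pi(z)s$. For unit vectors we put
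\[
\dist(\phi,\psi)=\inf\big\{(\|\phi-s\|^2+\|\psi-s'\|^2)^{1/2}:\ (s,s')\text{ matched}\big\}.
\]
This is a $1$-Lipschitz function of the pair, and
\begin{equation}\label{eq Ddist}
D(\phi,\ket\psi\bra\psi)\leq\dist(\phi,\psi)^2\leq 2D(\phi,\ket\psi\bra\psi)\leq4 .
\end{equation}
Both $\dist$ and $\Delta_p$ are unchanged if we shift either vector, multiply it by a phase, or apply to both vectors the same metaplectic operator of $\R^d$, for instance a dilation.

Throughout, $q=1-p$ and $r=2p$. Let $G_p(t)=(t^p-t)/q$ and $G_1(t)=-t\log t$. These functions are concave and vanish at $0$ and $1$, and $\Delta_p$ differs from $p^d\cE_{G_p}$ by a constant. We shall use that any concave $G$ with $G(0)=G(1)=0$ satisfies
\begin{equation}\label{eq concave}
G(t)\geq 2G(1/2)\min(t,1-t)\geq 2G(1/2)\,t(1-t).
\end{equation}

\subsection{Stabilizer states}
A subgroup $K\subset A_0\times\widehat{A_0}$ is \emph{isotropic} if the shifts $\pi(w)$, $w\in K$, commute. We need the following facts from \cite{N23}; see also \cite[Section 2]{N24}. A compact open isotropic subgroup has measure at most $1$, with equality exactly when it is maximal. For every stabilizer state $s_0$ there is such a maximal $K$ with
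\begin{equation}\label{eq stab}
|V_{s_0}s_0|=\chi_K,
\end{equation}
and every maximal $K$ arises in this way. Shifts of stabilizer states are stabilizer states. By \eqref{eq stab}, $\pi(w)s_0$ is a multiple of $s_0$ if $w\in K$, and is orthogonal to $s_0$ otherwise.

\subsection{Hermite functions}
We refer to \cite[Chapter 1]{Folland}. Let $\gamma(x)=2^{d/4}e^{-\pi|x|^2}$, let $h_\nu$, $\nu\in\mathbb N^d$, be the Hermite functions, and let $\cH_n$ be the span of those with $|\nu|=n$. We write $f_n$ for the component of $f\in L^2(\R^d)$ in $\cH_n$. Set $\zeta=\sqrt\pi(x+i\xi)$ and define the Bargmann transform by $Bh_\nu(\zeta)=\zeta^\nu/\sqrt{\nu!}$. Then $|V_\gamma\gamma|=e^{-|\zeta|^2/2}$ and
\begin{equation}\label{eq barg}
V_\gamma f=V_\gamma\gamma\cdot Bf(\bar\zeta),\qquad V_f\gamma=V_\gamma\gamma\cdot\overline{Bf(-\bar\zeta)} .
\end{equation}
In dimension one, $V_{h_m}h_n/V_\gamma\gamma$ has angular dependence $e^{i(m-n)\arg\zeta}$, and for $m=n$ it is the Laguerre polynomial $L_n(|\zeta|^2)$. Since
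\begin{equation}\label{eq lag}
p\int_0^\infty L_n(t)e^{-pt}\,dt=(-q/p)^n,
\end{equation}
taking tensor products gives, for $p>1/2$ and $f,g\in L^2(\R^d)$,
\begin{equation}\label{eq mehler}
\int|V_\gamma\gamma|^{-2q}\,\overline{V_\gamma\gamma}\;V_gf\,dz=p^{-d}\sum_{n\geq0}(-q/p)^n\langle g_n,f_n\rangle .
\end{equation}
For a function $\omega$ on $(0,1]$ and $n\geq1$, put
\[
[\omega]_n=\frac1{(n+d-1)!}\int_0^\infty\omega(e^{-t/2})\,t^{n+d-1}e^{-t}\,dt .
\]
We have $[y^{-2q}]_n=p^{-n-d}$. If $\omega$ is nonincreasing, then $[\omega]_n$ is nondecreasing in $n$. If $\omega$ is bounded and $f_0=0$, then $(Bf)^2$ has zero mean on spheres, and polar coordinates give
\begin{equation}\label{eq radial}
\int\omega(|V_\gamma\gamma|)\,|V_\gamma\gamma|^2\,\big(\re Bf(\bar\zeta)\big)^2dz=\frac12\sum_{n\geq1}[\omega]_n\|f_n\|^2 .
\end{equation}
The same identity holds with $\im$ in place of $\re$.

\subsection{Sharp inequalities}\label{sec sharp}
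Let $1<r<\infty$, $r\neq2$, and let $r'$ be the conjugate exponent. For measurable $X:\R^d\times\R^d\to[0,\infty]$ define the mixed norm
\[
\|X\|_*=\Big(\int\Big(\int X(y,y-x)^{r'}dy\Big)^{r/r'}dx\Big)^{1/r},\qquad \Gamma=\|\gamma\otimes\gamma\|_* .
\]
If $r>2$, the sharp Hausdorff--Young and Young inequalities \cite{Beckner,BL} state that
\begin{equation}\label{eq HY}
\|\widehat f\|_r\leq H\|f\|_{r'},\qquad \|f_1\otimes f_2\|_*\leq\Gamma\|f_1\|\|f_2\|,
\end{equation}
for $f\in L^1\cap L^2(\R^d)$ and nonnegative $f_1,f_2\in L^2(\R^d)$. Here $H=(r'^{1/r'}/r^{1/r})^{d/2}$, and real Gaussians give equality in the first bound. The second bound is Young's inequality for $f_1^{r'}$ and $f_2(-\cdot)^{r'}$, with exponents $2/r'$, $2/r'$ and $r/r'$. \emph{If $1<r<2$, both inequalities in \eqref{eq HY} are reversed}, by Fourier inversion and by the sharp reverse Young inequality \cite{BL}. Since $V_\gamma\gamma(x,\cdot)$ is the Fourier transform of $\gamma\,\gamma(\cdot-x)$, in both cases
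\begin{equation}\label{eq HGamma}
H\Gamma=\|V_\gamma\gamma\|_r=p^{-d/r}.
\end{equation}
Finally, we recall Lieb's inequality on $A$ \cite[Theorem 6.3.1]{Gr}:
\begin{equation}\label{eq lieb}
\|V_\phi\psi\|_r\leq p^{-d/r}\|\phi\|\|\psi\|\qquad(r=2p\geq2).
\end{equation}

\section{Groups with a compact open subgroup}

The following rough estimate will be enough for our purposes.

\begin{proposition}\label{pro gap}
There is an absolute constant $C$ such that, if $d=0$, then
\[
\dist(\phi,\psi)^4\leq C\,\Delta_2(\phi,\psi)
\]
for all unit vectors $\phi,\psi$.
\end{proposition}

\begin{proof}
Let $\delta=\Delta_2(\phi,\psi)=1-\int|V_\phi\psi|^4$. Since $\dist\leq2$, we may assume that $\delta$ is small. In this proof $C$ denotes absolute constants.

We have $\max|V_\phi\psi|^2\geq1-\delta$. After shifting $\psi$ and changing its phase, we therefore have $\|\psi-\phi\|\leq\sqrt{2\delta}$. Then $\|V_\phi\phi-V_\phi\psi\|_4\leq\sqrt{2\delta}$, so $v=|V_\phi\phi|^2$ satisfies $\int v(1-v)\leq C\sqrt\delta$.

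The function $\theta(z)=\arccos|V_\phi\phi(z)|$ is the Fubini--Study distance between $\phi$ and $\phi_z$, so it is even and subadditive. The set $S=\{\theta\leq1/8\}$ is a compact symmetric neighborhood of $0$. Outside $S$ the function $1-v$ is bounded below, whence
\begin{equation}\label{eq massS}
|S|\geq\int_Sv\geq1-C\sqrt\delta .
\end{equation}
On $K_0=S+S$ we have $\theta\leq1/4$, so $|K_0\setminus S|\leq C\sqrt\delta$. Thus $|K_0|<\frac32|S|$ for small $\delta$.

\emph{$K_0$ is a subgroup.} Write $z\in K_0$ as $z_1-z_2$ with $z_1,z_2\in S$. Both $S+z_1$ and $S+z_2$ lie in $K_0$, so
\[
|(S+z)\cap S|\geq2|S|-|K_0|>|S|/2 .
\]
If $z,w\in K_0$, the sets $S+z$ and $S-w$ must therefore meet, and $z+w\in S-S=K_0$. Hence $K_0$ is a compact open subgroup.

\emph{$K_0$ is isotropic.} For $z\in K_0$ there is a phase $c_z$ with $\|\pi(z)\phi-c_z\phi\|\leq1/4$. So for $z,w\in K_0$, both $\pi(z)\pi(w)\phi$ and $\pi(w)\pi(z)\phi$ are within $1/2$ of $c_zc_w\phi$. They differ by a scalar factor $\sigma(z,w)$, and thus $|\sigma(z,w)-1|\leq1$. As $\sigma(\cdot,w)$ is a character of $K_0$, it is trivial.

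Compact open isotropic subgroups containing $K_0$ have bounded index over it, so one of them, say $K$, is maximal. Let $s$ be a stabilizer state with $|V_ss|=\chi_K$, and let $s_j=\pi(z_j)s$, where the $z_j$ represent the cosets of $K$. The $s_j$ are orthonormal, and they are complete by \eqref{eq moyal}. Write $\phi=\sum a_js_j$. On $K$ we have $V_\phi\phi=\sum|a_j|^2V_{s_j}s_j$, and the functions $V_{s_j}s_j$ are orthonormal and supported in $K$. By \eqref{eq massS},
\[
1-C\sqrt\delta\leq\int_Kv=\sum_j|a_j|^4\leq\max_j|a_j|^2 .
\]
So $\phi$, and with it $\psi$, is within $C\delta^{1/4}$ of a stabilizer state.
\end{proof}

\section{The entropy near a minimizer}

\begin{proposition}\label{pro local}
Let $p>1/2$, $p\neq1$. There are $\varepsilon_0,c_0>0$ with the following property. If $\phi,\psi$ are unit vectors with $\dist(\phi,\psi)\leq\varepsilon_0$, then for some matched pair $(s,s')$
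\[
\Delta_p(\phi,\psi)\geq c_0\big(\|\phi-s\|^2+\|\psi-s'\|^2\big).
\]
The constants can be chosen to depend
\begin{itemize}
\item[(a)] only on $p$, if $p>1$;
\item[(b)] only on $d$ and $p_0$, if $1/2<p_0\leq p\leq2$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: choice of the matched pair.}
Take a matched pair at distance less than $2\varepsilon_0$ from $(\phi,\psi)$. After shifting $\psi$, its two vectors have the same factor $s_0$ on $A_0$. Keep $s_0$ fixed and minimize the distance over the two Gaussian factors, which share the matrix $M$. The minimum is attained, because normalized Gaussians whose parameters leave every compact set tend weakly to $0$. By the invariance properties in Section \ref{sec tools}, we may assume that it is attained at $s=s'=\gamma\otimes s_0$. Write
\[
\phi=\alpha s+\phi',\qquad\phi'=\sum_{n\geq1}\phi_n\otimes s_0+\phi'',
\]
with $\phi_n\in\cH_n$ and $\phi''\perp L^2(\R^d)\otimes s_0$. Decompose $\psi=\alpha's+\psi'$ in the same way, and put
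\[
X_n=\psi_n+(-1)^n\phi_n,\qquad Y_n=\psi_n-(-1)^n\phi_n .
\]
We may vary the phases and the linear coefficients of the two Gaussians separately, and their matrices jointly. Minimality then gives $\alpha,\alpha'>0$, $\phi_1=\psi_1=0$ and $\phi_2+\psi_2=0$. That is,
\begin{equation}\label{eq orth}
X_1=Y_1=X_2=0 .
\end{equation}
Let
\[
\epsilon^2=\|\phi'\|^2+\|\psi'\|^2=\frac12\sum_{n\geq1}\big(\|X_n\|^2+\|Y_n\|^2\big)+\|\phi''\|^2+\|\psi''\|^2 .
\]
Then $\epsilon\leq2\varepsilon_0$ and $\|\phi-s\|^2+\|\psi-s\|^2\leq2\epsilon^2$. It suffices to prove that $\Delta_p\geq c\,\epsilon^2$ for small $\epsilon$.

\smallskip
\emph{Step 2: the second variation.}
Set
\[
V_0=V_ss,\qquad W=V_\phi\psi-V_0,\qquad W_1=V_s\psi'+V_{\phi'}s .
\]
By sesquilinearity, $W-W_1$ is a sum of four terms $V_gf$ with $\|f\|\|g\|=O(\epsilon^2)$.

Let $F(y)=(y^{2p}-\mu y^2)/q$, where $\mu=0$ in case (a) and $\mu=1$ in case (b). By \eqref{eq moyal},
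\[
p^{-d}\Delta_p(\phi,\psi)=\int\big(F(|V_0+W|)-F(|V_0|)\big)\,dz .
\]
The function $v\mapsto F(|v|)$ is $C^1$ on $\C$. For $v\neq0$ its differential is $w\mapsto\omega_2(|v|)\re(\bar vw)$ and its Hessian is
\[
Q^\omega_v(w)=\omega_1(|v|)\Big(\re\frac{\bar vw}{|v|}\Big)^2+\omega_2(|v|)\Big(\im\frac{\bar vw}{|v|}\Big)^2,
\]
where
\[
\omega_1(y)=\frac2q\big(p(2p-1)y^{-2q}-\mu\big),\qquad\omega_2(y)=\frac2q\big(p\,y^{-2q}-\mu\big).
\]
Put $k_0=2(p^{1-d}-\mu)/q$, and $k_n=2p^{1-d}(q/p)^n/q$ for $n\geq1$. By \eqref{eq moyal}, \eqref{eq stab} and \eqref{eq mehler}, the first order term is
\begin{align*}
L:=\re\int\omega_2(|V_0|)\overline{V_0}\,W\,dz
&=k_0(\alpha\alpha'-1)+\sum_{n\geq1}(-1)^nk_n\re\langle\phi_n,\psi_n\rangle\\
&=-\frac{k_0}2\epsilon^2+\frac14\sum_{n\geq1}k_n\big(\|X_n\|^2-\|Y_n\|^2\big)+O(|k_0|\epsilon^4).
\end{align*}

Now let $\eta=(\eta_1,\eta_2)$ be any pair of bounded weights on $[0,1]$ with $\eta_1(0)=\eta_2(0)$. Define $Q^\eta_v$ as above, with $Q^\eta_0(w)=\eta_1(0)|w|^2$. Let $K$ be associated with $s_0$ as in \eqref{eq stab}. On $\R^{2d}\times K$ the vectors $\phi'',\psi''$ do not contribute to $W_1$, and \eqref{eq barg} gives
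\[
\re\frac{W_1}{V_0}=\re\sum_nBX_n(\bar\zeta),\qquad\im\frac{W_1}{V_0}=\im\sum_nBY_n(\bar\zeta).
\]
Outside $\R^{2d}\times K$ we have $V_0=0$ and $W_1=V_s\psi''+V_{\phi''}s$, and these two terms are orthogonal. Using \eqref{eq radial}, we obtain
\begin{multline}\label{eq second}
L+\frac12\int Q^\eta_{V_0}(W_1)\,dz=\frac14\sum_{n\geq1}\big(a_n(\eta)\|X_n\|^2+b_n(\eta)\|Y_n\|^2\big)\\
+\frac12a_\infty(\eta)\big(\|\phi''\|^2+\|\psi''\|^2\big)+O(|k_0|\epsilon^4),
\end{multline}
where
\[
a_n(\eta)=[\eta_1]_n+k_n-k_0,\qquad b_n(\eta)=[\eta_2]_n-k_n-k_0,\qquad a_\infty(\eta)=\eta_1(0)-k_0 .
\]

The numbers $a_n,b_n$ also make sense for the weights $\omega$, bounded or not. Using $p+q=1$ and telescoping, we find
\begin{align*}
a_n(\omega)&=\frac{2p^{1-d-n}}q\big(p-q-p^n+q^n\big)=2p^{2-d-n}\sum_{j=0}^{n-2}(p^j-q^j),\\
b_n(\omega)&=\frac{2p^{1-d-n}}q\big(1-p^n-q^n\big)=2p^{2-d-n}\sum_{j=0}^{n-2}(p^j+q^j).
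\end{align*}
Since $p>1/2$, we have $|q|<p$, so all the summands are nonnegative. Keeping only the last one, we get
\begin{equation}\label{eq spectral}
a_n(\omega)\geq2g_p\ \ (n\geq3),\qquad b_n(\omega)\geq2g_p\ \ (n\geq2),\qquad g_p:=p^{-d}\Big(1-\frac{|q|}p\Big).
\end{equation}
By \eqref{eq orth}, these are the only coefficients $a_n,b_n$ that matter in \eqref{eq second}.

\smallskip
\emph{Step 3: case (a).}
Here $r>2$ and $\mu=0$. The weights $\omega_i$ are bounded and vanish at $0$, and $a_\infty(\omega)=2p^{1-d}/(p-1)\geq2g_p$. With $\kappa=\min(r,3)$, Taylor's formula gives, for all $v,w\in\C$,
\[
F(|v+w|)\geq F(|v|)+\omega_2(|v|)\re(\bar vw)+\tfrac12Q^\omega_v(w)-C_p\big(|v|^{r-\kappa}|w|^\kappa+|w|^r\big).
\]
We have $\|V_0\|_r^r=p^{-d}$, and \eqref{eq lieb} gives
\[
\|W\|_r+\|W_1\|_r\leq C\epsilon\|V_0\|_r,\qquad\|W-W_1\|_r\leq C\epsilon^2\|V_0\|_r,
\]
with $C$ absolute. By H\"older's inequality, the integral of the remainder and the error made in replacing $W$ by $W_1$ in $Q^\omega$ are both at most $C_pp^{-d}\epsilon^\kappa$. Also $|k_0|\leq C_pp^{-d}$. Hence \eqref{eq second} and \eqref{eq spectral} yield
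\[
\Delta_p\geq\Big(1-\frac{|q|}p\Big)\epsilon^2-C_p\epsilon^\kappa .
\]
Since $\kappa>2$, this proves (a).

\smallskip
\emph{Step 4: case (b).}
Now $\mu=1$, and $F$, $\omega_i$, $k_n$ extend continuously to $p=1$. All the estimates below are uniform in $p\in[p_0,2]$. Let $g>0$ be the minimum of $g_p$ on this interval.

The weights $\omega_1\leq\omega_2$ are decreasing and have the same limit at $0$, possibly $+\infty$. For $0<\tau<1/2$ set
\[
\eta_i=\min\big(\omega_i,\omega_1(2\tau)\big),\qquad i=1,2 .
\]
These weights are bounded and nonincreasing, and both equal $\omega_1(2\tau)$ on $[0,2\tau]$. As $\tau\downarrow0$ we have $[\eta_i]_n\uparrow[\omega_i]_n$, uniformly in $p$ by Dini's theorem.

Choose $n_0\geq3$ such that $|k_n|\leq g/4$ for $n\geq n_0$. Then fix $\tau$ so small that $[\omega_i]_n-[\eta_i]_n\leq g/2$ for $n\leq n_0$. Since $[\eta_i]_n$ is nondecreasing in $n$ and is at most $\eta_1(0)$, we deduce from \eqref{eq spectral} that
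\begin{equation}\label{eq trunc}
a_n(\eta)\geq g\ \ (3\leq n\leq\infty),\qquad b_n(\eta)\geq g\ \ (2\leq n<\infty).
\end{equation}

If $|v|\leq1$ and $|w|\leq\tau/2$, then
\[
F(|v+w|)\geq F(|v|)+\omega_2(|v|)\re(\bar vw)+\tfrac12Q^\eta_v(w)-C|w|^3,
\]
where the linear term is $0$ if $v=0$. For $|v|\geq\tau$ this is Taylor's formula, since $\eta_i\leq\omega_i$. For $|v|<\tau$ it holds because $F(|\cdot|)-\frac12\omega_1(2\tau)|\cdot|^2$ is convex on the disc of radius $2\tau$.

We have $\|W\|_\infty+\|W\|+\|W_1\|\leq C\epsilon$ and $\|W-W_1\|\leq C\epsilon^2$. For small $\epsilon$ we may therefore integrate the last inequality with $v=V_0$, $w=W$. By \eqref{eq second} and \eqref{eq trunc},
\[
p^{-d}\Delta_p\geq\frac g2\,\epsilon^2-C\epsilon^3,
\]
with $C$ depending only on $d$ and $p_0$. This proves (b).
\end{proof}

\section{A maximum principle}

\begin{proposition}\label{pro max}
Let $p>1/2$, $p\neq1$, and let $\varepsilon,\beta>0$ with $1+q\beta>0$. Suppose that $\Delta_p(\phi,\psi)\geq\beta$ for every pair of unit vectors with $\dist(\phi,\psi)\geq\varepsilon/2$ which is of one of the following kinds:
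\begin{itemize}
\item[(i)] $\dist(\phi,\psi)\leq\varepsilon$;
\item[(ii)] $\phi=\gamma\otimes\phi_0$ and $\psi=\gamma\otimes\psi_0$, with $\phi_0,\psi_0\in L^2(A_0)$.
\end{itemize}
Then $\Delta_p(\phi,\psi)\geq\beta$ for every pair of unit vectors with $\dist(\phi,\psi)\geq\varepsilon/2$.
\end{proposition}

For $d=0$ there is nothing to prove, so let $d\geq1$. We identify $L^2(A)$ with $L^2(\R^d;L^2(A_0))$. Given bounded Lipschitz maps $\Phi,\Psi:\R^d\to L^2(A_0)$, we define, for $t\geq0$ and $a,b\in\R^d$,
\[
\psi_{t,a}(x)=\gamma(x)\Psi(a+\sqrt t\,x),\qquad\phi_{t,b}(x)=\gamma(x)\Phi(b+\sqrt t\,x),
\]
\[
n_t(a,b)=\|V_{\phi_{t,b}}\psi_{t,a}\|_r,\qquad m_t(a,b)=\|\phi_{t,b}\|\|\psi_{t,a}\| .
\]
The function $n_t$ is lower semicontinuous, and may be infinite if $r<2$. For $h>0$ and measurable $X:\R^{2d}\to[0,\infty]$, let
\[
\cT_hX(a,b)=\Gamma^{-1}\big\|\gamma(y)\gamma(y')X(a+\sqrt h\,y,b+\sqrt h\,y')\big\|_*,
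\]
where the norm is that of Section \ref{sec sharp}, taken in $(y,y')$. The operator $\cT_h$ is monotone, subadditive and positively homogeneous, and $\cT_h1=1$.

\begin{lemma}\label{lem step}
If $r>2$, then
\[
n_{t+h}\leq\cT_hn_t\qquad\text{and}\qquad\cT_hm_t\leq m_{t+h}.
\]
If $1<r<2$, both inequalities are reversed.
\end{lemma}

\begin{proof}
Consider, on the group $A\times\R^d$, the functions
\[
\tilde\psi(\cdot,y)=\gamma(y)\,\psi_{t,a+\sqrt hy},\qquad\tilde\phi(\cdot,y)=\gamma(y)\,\phi_{t,b+\sqrt hy}.
\]
A rotation of $\R^d\times\R^d$ that turns $\sqrt t\,x+\sqrt h\,y$ into $\sqrt{t+h}\,x$ transforms them into $\psi_{t+h,a}\otimes\gamma$ and $\phi_{t+h,b}\otimes\gamma$. By \eqref{eq HGamma},
\[
\|\tilde\psi\|=\|\psi_{t+h,a}\|,\qquad\|\tilde\phi\|=\|\phi_{t+h,b}\|,\qquad\|V_{\tilde\phi}\tilde\psi\|_r=H\Gamma\,n_{t+h}(a,b).
\]
The inequality for $m$ is the second bound in \eqref{eq HY}, or its reverse, applied to $f_1(y)=\|\tilde\psi(\cdot,y)\|$ and $f_2(y)=\|\tilde\phi(\cdot,y)\|$.

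Next, for $z\in\AhA$ and $x,\xi\in\R^d$,
\[
V_{\tilde\phi}\tilde\psi(z,x,\xi)=\int e^{-2\pi i\xi\cdot y}\,\gamma(y)\gamma(y-x)\,V_{\phi_{t,b+\sqrt h(y-x)}}\psi_{t,a+\sqrt hy}(z)\,dy .
\]
Let $r>2$. We apply the first bound in \eqref{eq HY} in the variable $\xi$, and then Minkowski's inequality to move the $L^r_z$ norm inside the $L^{r'}_y$ norm. This gives $\|V_{\tilde\phi}\tilde\psi\|_r\leq H\Gamma\,\cT_hn_t(a,b)$. If $r<2$, both steps are reversed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro max}]
Define $\Lambda>0$ by $p^d\Lambda^r=1+q\beta$, and let
\[
e(\phi,\psi)=\begin{cases}\|V_\phi\psi\|_r-\Lambda\|\phi\|\|\psi\|&\text{if }r>2,\\ \Lambda\|\phi\|\|\psi\|-\|V_\phi\psi\|_r&\text{if }r<2.\end{cases}
\]
For unit vectors, $\Delta_p\geq\beta$ is equivalent to $e\leq0$. In both cases $e(\phi,\psi)\leq C\|\phi\|\|\psi\|$, with $C=\max(1,\Lambda)$.

\smallskip
\emph{Step 1: the deformed pairs.}
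Let $\Phi,\Psi$ be as above, both bounded by $R$. Put $e_t(a,b)=e(\phi_{t,b},\psi_{t,a})$, so that $e_t\leq Cm_t\leq CR^2$. For $X\geq0$, Lemma \ref{lem step} implies
\begin{equation}\label{eq sub}
e_t\leq X\ \text{ on }\R^{2d}\quad\Longrightarrow\quad e_{t+h}\leq\cT_hX\ \text{ on }\R^{2d}.
\end{equation}
Indeed, if $r>2$ then
\[
n_{t+h}\leq\cT_h(\Lambda m_t+X)\leq\Lambda m_{t+h}+\cT_hX,
\]
while if $r<2$ then
\[
\Lambda m_{t+h}\leq\cT_h(\Lambda m_t)\leq\cT_h(n_t+X)\leq n_{t+h}+\cT_hX .
\]

When $m_t(a,b)\neq0$, let $\delta_t(a,b)$ be the value of $\dist$ at the normalized pair. Call $(t,a,b)$ \emph{distant} if $m_t(a,b)\neq0$ and $\delta_t(a,b)\geq\varepsilon/2$. We claim that $e_T(a,b)\leq0$ at every distant point $(T,a,b)$ with $T>0$.

Fix $\lambda>0$ and let $h=T/N$, with $N$ a large integer. Since $\Psi$ is Lipschitz,
\[
\|\psi_{t+h,a}-\psi_{t,a'}\|\leq C'\big(|a-a'|+\sqrt h\big),
\]
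and likewise for $\Phi$. Moreover, if $m_{t+h}(a,b)\geq\lambda$, then both factors in $m_{t+h}(a,b)$ are at least $\lambda/R$. Hence, for $N$ large, the following holds for all $t,a,b$:
\begin{equation}\label{eq nojump}
\begin{gathered}
\text{if }m_{t+h}(a,b)\geq\lambda\text{ and }\delta_{t+h}(a,b)>\varepsilon,\text{ then }(t,a',b')\text{ is distant}\\
\text{whenever }\max(|a-a'|,|b-b'|)\leq h^{1/4}.
\end{gathered}
\end{equation}
Set
\[
\tau_h=\Gamma^{-1}\big\|\gamma(y)\gamma(y')\chi_{\{\max(|y|,|y'|)>h^{-1/4}\}}\big\|_* .
\]
By the decay of $\gamma$, we have $\tau_h=o(h)$. We show by induction on $k$ that
\begin{equation}\label{eq ind}
e_{kh}(a,b)\leq C\lambda+kCR^2\tau_h\qquad\text{whenever }(kh,a,b)\text{ is distant}.
\end{equation}
For $k=0$ the normalized pair is of kind (ii), so $e_0\leq0$. Assume \eqref{eq ind} for $k$, and let $((k+1)h,a,b)$ be distant. If $m_{(k+1)h}(a,b)<\lambda$, then $e_{(k+1)h}(a,b)\leq C\lambda$. If $\delta_{(k+1)h}(a,b)\leq\varepsilon$, the pair is of kind (i) and $e_{(k+1)h}(a,b)\leq0$. In the remaining case, \eqref{eq nojump} and \eqref{eq ind} give, for all $a',b'$,
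\[
e_{kh}(a',b')\leq C\lambda+kCR^2\tau_h+CR^2\chi_{\{\max(|a-a'|,|b-b'|)>h^{1/4}\}} .
\]
Applying \eqref{eq sub} at the point $(a,b)$, we obtain \eqref{eq ind} for $k+1$.

Now take $k=N$, let $N\to\infty$, and then let $\lambda\to0$. The claim follows.

\smallskip
\emph{Step 2: approximation.}
Let $\phi,\psi$ be unit vectors. By (i) we may assume that $\dist(\phi,\psi)>\varepsilon$. For $T>0$ let $\kappa_T(x)=T^{d/2}e^{-\pi T|x|^2}$, and put $\Psi=\kappa_T*\psi$, the convolution being in the Euclidean variable. By the Cauchy--Schwarz inequality, $\Psi$ is bounded and Lipschitz with values in $L^2(A_0)$. Define
\[
\psi^T=e^{-\pi|\cdot|^2/T}\,\Psi=\iint_{\R^{2d}}\kappa_T(x)\kappa_T(\xi)\,\pi(x,\xi)\psi\,dx\,d\xi,
\]
and define $\Phi$ and $\phi^T$ in the same way. Then $\phi^T\to\phi$ and $\psi^T\to\psi$ in $L^2(A)$ as $T\to\infty$.

Up to a common dilation and constant factors, $(\phi^T,\psi^T)$ is the pair $(\phi_{T,0},\psi_{T,0})$. For large $T$ the point $(T,0,0)$ is therefore distant, and Step 1 gives $e(\phi^T,\psi^T)\leq0$.

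If $r>2$, the function $e$ is continuous on $L^2\times L^2$, so $e(\phi,\psi)\leq0$. If $r<2$, we note that $\phi^T$ and $\psi^T$ are averages of shifts of $\phi$ and $\psi$. Minkowski's inequality then gives
\[
\|V_\phi\psi\|_r\geq\|V_{\phi^T}\psi^T\|_r\geq\Lambda\|\phi^T\|\|\psi^T\|,
\]
and the right-hand side tends to $\Lambda$.
\end{proof}

\section{Minimizing the Wehrl entropy}

\begin{proof}[Proof of Theorem \ref{teo main}]
\emph{Step 1: pure states.}
Let $p\neq1$, and let $\varepsilon_0,c_0$ be as in Proposition \ref{pro local}. We apply Proposition \ref{pro max} with $\varepsilon=\varepsilon_0$. Pairs of kind (i) satisfy $\Delta_p\geq c_0\varepsilon_0^2/4$. For a pair of kind (ii) we have
\[
\Delta_p(\phi,\psi)=\Delta_p(\phi_0,\psi_0),\qquad\dist(\phi_0,\psi_0)\geq\dist(\phi,\psi)\geq\varepsilon_0/2,
\]
where the quantities involving $\phi_0,\psi_0$ refer to the group $A_0$. By \eqref{eq concave} and Proposition \ref{pro gap},
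\[
\Delta_p(\phi_0,\psi_0)\geq2G_p(1/2)\,\Delta_2(\phi_0,\psi_0)\geq 2G_p(1/2)\,C^{-1}(\varepsilon_0/2)^4 .
\]
Let $\beta$ be the smallest of these two lower bounds and $1/p$, so that $1+q\beta>0$. We conclude that $\Delta_p\geq\beta$ whenever $\dist\geq\varepsilon_0/2$. Together with Proposition \ref{pro local} and $\dist\leq2$, this gives
\begin{equation}\label{eq pure}
\Delta_p(\phi,\psi)\geq c_1\dist(\phi,\psi)^2
\end{equation}
for all unit vectors, with $c_1=\min(c_0,\beta/4)$.

By Proposition \ref{pro local}(a), $c_1$ can be taken to depend only on $p$ if $p>1$. By part (b), it can be taken to depend only on $p$ and $d$ if $p<1$, and only on $d$ if $1<p\leq2$. As $p\downarrow1$ we have $G_p\uparrow G_1$, hence $\Delta_p\to\Delta_1$. So \eqref{eq pure} holds for $p=1$ as well, with $c_1$ depending only on $d$.

\smallskip
\emph{Step 2: an equal mixture of two orthogonal states.}
Let $\psi_1,\psi_2$ be orthonormal, let $\psi_\pm=(\psi_1\pm\psi_2)/\sqrt2$, and let $P_i=\ket{\psi_i}\bra{\psi_i}$. We claim that $\dist(\phi,\psi_i)\geq1/100$ for some $i\in\{1,2,+\}$.

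Suppose not. Then there is $s\in\fS$ within $0.01$ of $\phi$. Each of the three vectors $\psi_i$ is, up to a phase, within $0.02$ of a shift of $\phi$, and hence within $0.03$ of some $s_{z_i}$. The function $f=|V_ss|$ therefore satisfies
\[
f(z_1-z_2)\leq0.06,\qquad f(z_1-z_+)\geq0.64,\qquad f(z_+-z_2)\geq0.64 .
\]
But $f=e^{-Q}\otimes\chi_K$, where $Q$ is a nonnegative quadratic form on $\R^{2d}$ and $K$ is a subgroup. Thus $f(z+z')\geq f(z)^2f(z')^2$. Since $0.64^4>0.06$, this is a contradiction.

The deficit is concave in $\rho$, and $\frac12(P_1+P_2)=\frac14(P_1+P_2+P_++P_-)$. By \eqref{eq pure},
\begin{equation}\label{eq two}
\Delta_p\big(\phi,\tfrac12(P_1+P_2)\big)\geq c_2:=10^{-4}c_1/4 .
\end{equation}

\smallskip
\emph{Step 3: mixed states.}
Let $\rho=\sum\lambda_jP_j$ be a spectral decomposition, with $P_j=\ket{\psi_j}\bra{\psi_j}$ and $\lambda_1$ the largest eigenvalue. We also have $\rho=\sum_{j,k}\lambda_j\lambda_k\frac12(P_j+P_k)$. Jensen's inequality, applied to these two decompositions, together with \eqref{eq pure} and \eqref{eq two}, gives
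\begin{equation}\label{eq mixed}
\begin{gathered}
\Delta_p(\phi,\rho)\geq c_1\lambda_1\dist(\phi,\psi_1)^2,\\
\Delta_p(\phi,\rho)\geq c_2\sum_{j\neq k}\lambda_j\lambda_k\geq c_2(1-\lambda_1).
\end{gathered}
\end{equation}
On the other hand, by \eqref{eq Ddist} and $\rho\geq\lambda_1P_1$,
\[
D(\phi,\rho)\leq\dist(\phi,\psi_1)^2+(1-\lambda_1)\leq\lambda_1\dist(\phi,\psi_1)^2+5(1-\lambda_1).
\]
This proves \eqref{eq main}.

Finally, suppose that $\Delta_p(\phi,\rho)=0$. By \eqref{eq mixed}, $\rho=P_1$ and $\dist(\phi,\psi_1)=0$. Since $\Delta_2$ is continuous and vanishes on matched pairs, $\Delta_2(\phi,\psi_1)=0$. Proposition \ref{pro local} with $p=2$ then shows that $(\phi,\psi_1)$ is itself a matched pair. The converse follows by direct computation from \eqref{eq stab} and $|V_\gamma\gamma|=e^{-|\zeta|^2/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor main}]
Applying \eqref{eq concave} to $G(t)-tG(1)$ and integrating, we get
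\[
\cE_G(\phi,\rho)-G(1)\geq\big(2G(1/2)-G(1)\big)\Delta_2(\phi,\rho).
\]
It remains to use Theorem \ref{teo main} with $p=2$.
\end{proof}

\section{The range of exponents}

\begin{proof}[Proof of Theorem \ref{teo sharp}]
Let $h=h_{(3,0,\dots,0)}$, let $s_0$ be a stabilizer state of $A_0$, and put
\[
\phi_\epsilon=\frac{\gamma-\epsilon h}{\sqrt{1+\epsilon^2}}\otimes s_0,\qquad
\psi_\epsilon=\frac{\gamma+\epsilon h}{\sqrt{1+\epsilon^2}}\otimes s_0,\qquad
\rho_\epsilon=\ket{\psi_\epsilon}\bra{\psi_\epsilon}.
\]
By \eqref{eq stab} and \eqref{eq barg}, the Husimi function is $\big(e^{-|\zeta|^2}w^2\big)\otimes\chi_K$, where $w$ is the real polynomial
\[
w=\frac{1+\epsilon Z-\epsilon^2L_3(|\zeta_1|^2)}{1+\epsilon^2},\qquad Z=\frac{2}{\sqrt6}\re\zeta_1^3 .
\]
Let $\mathbb E$ denote the mean with respect to the probability measure $p^de^{-p|\zeta|^2}dz$ on $\R^{2d}$. We have $\mathbb EZ=0$ and $\mathbb EZ^2=2p^{-3}$, and $\mathbb EL_3(|\zeta_1|^2)=-(q/p)^3$ by \eqref{eq lag}. For all real $t$,
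\[
|1+t|^{2p}=1+2pt+p(2p-1)t^2+O\big(|t|^3+|t|^{\max(3,2p)}\big).
\]
Taking $t=w-1$, we obtain
\begin{align*}
p^d\int u_{\phi_\epsilon,\rho_\epsilon}^p\,dz=\mathbb E|w|^{2p}
&=1+2p\Big(\frac{q^3+2p-1}{p^3}-1\Big)\epsilon^2+O(\epsilon^3)\\
&=1+\frac{2q(2p-1)}p\,\epsilon^2+O(\epsilon^3).
\end{align*}
This is the stated expansion for $p\neq1$.

For $p=1$ we have $\mathbb Ew^2=1$ and $\Delta_1=\mathbb E[(|\zeta|^2-d)w^2]-\mathbb E[w^2\log w^2]$. The first term is $6\epsilon^2+O(\epsilon^3)$. The second is $4\epsilon^2+O(\epsilon^3)$, because
\[
w^2\log w^2=(w^2-1)+2(w-1)^2+O(|w-1|^3).
\]
Hence $\Delta_1=2\epsilon^2+O(\epsilon^3)$.

Clearly $D(\phi_\epsilon,\rho_\epsilon)\leq2\epsilon^2$. For the lower bound, note that $|\langle g\otimes s_1,f\otimes s_0\rangle|\leq|\langle g,f\rangle|$ for any unit vector $s_1$. It is therefore enough to show that every Gaussian $g$ is at distance at least $\epsilon/2$ from $f=(\gamma+\epsilon h)/\sqrt{1+\epsilon^2}$, for small $\epsilon$. We have $Bg=c\exp(b\cdot\zeta+\zeta\cdot M\zeta)$ for some $c,b,M$. If $\|g-f\|\leq\epsilon$, comparing the coefficients of $1$, $\zeta_1$ and $\zeta_1^2$ gives $c=1+O(\epsilon)$, $b_1=O(\epsilon)$ and $M_{11}=O(\epsilon)$. The coefficient of $\zeta_1^3$ in $Bg$ is then $c(b_1M_{11}+b_1^3/6)=O(\epsilon^2)$. Consequently
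\[
\|g-f\|\geq|\langle h,g-f\rangle|\geq\epsilon-O(\epsilon^2),
\]
which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beckner} W.~Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. (2) 102 (1975), 159--182.

\bibitem{BB} J.~Bennett and N.~Bez, \emph{Closure properties of solutions to heat inequalities}, J. Geom. Anal. 19 (2009).

\bibitem{BE} G.~Bianchi and H.~Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb, \emph{Best constants in Young's inequality, its converse, and its generalization to more than three functions}, Adv. Math. 20 (1976), 151--173.

\bibitem{Carlen} E.~A.~Carlen, \emph{Some integral identities and inequalities for entire functions and their application to the coherent state transform}, J. Funct. Anal. 97 (1991), 231--249.

\bibitem{ChristHY} M.~Christ, \emph{A sharpened Hausdorff--Young inequality}, arXiv:1406.1210.

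\bibitem{ChristRS} M.~Christ, \emph{A sharpened Riesz--Sobolev inequality}, arXiv:1706.02007.

\bibitem{DEFFL} J.~Dolbeault, M.~J.~Esteban, A.~Figalli, R.~L.~Frank and M.~Loss, \emph{Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence}, Camb. J. Math. 13 (2025).

\bibitem{ET} T.~Eisner and T.~Tao, \emph{Large values of the Gowers--Host--Kra seminorms}, J. Anal. Math. 117 (2012), 133--186.

\bibitem{Eldan} R.~Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. 23 (2013), 532--569.

\bibitem{Folland} G.~B.~Folland, \emph{Harmonic analysis in phase space}, Princeton University Press, 1989.

\bibitem{Fournier} J.~J.~F.~Fournier, \emph{Sharpness in Young's inequality for convolution}, Pacific J. Math. 72 (1977), 383--397.

\bibitem{Frank} R.~L.~Frank, \emph{Sharp inequalities for coherent states and their optimizers}, Adv. Nonlinear Stud. 23 (2023).

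\bibitem{FNT} R.~L.~Frank, F.~Nicola and P.~Tilli, \emph{The generalized Wehrl entropy bound in quantitative form}, J. Eur. Math. Soc. (2025), doi:10.4171/JEMS/1674.

\bibitem{Gr} K.~Gr\"ochenig, \emph{Aspects of Gabor analysis on locally compact abelian groups}, in: Gabor analysis and algorithms, Birkh\"auser, 1998, 211--231.

\bibitem{GNS} K.~Gr\"ochenig, F.~Nicola and I.~Shafkulovska, \emph{Extremal time-frequency representations for Lieb's uncertainty principle}, arXiv:2612.16844.

\bibitem{GNW} D.~Gross, S.~Nezami and M.~Walter, \emph{Schur--Weyl duality for the Clifford group with applications: property testing, a robust Hudson theorem, and de Finetti representations}, Comm. Math. Phys. 385 (2021).

\bibitem{HR} E.~Hewitt and K.~A.~Ross, \emph{Abstract harmonic analysis, Vol.~I}, Springer, 1963.

\bibitem{KNOT} A.~Kulikov, F.~Nicola, J.~Ortega-Cerd\`a and P.~Tilli, \emph{A monotonicity theorem for subharmonic functions on manifolds}, arXiv:2212.14008.

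\bibitem{Lieb78} E.~H.~Lieb, \emph{Proof of an entropy conjecture of Wehrl}, Comm. Math. Phys. 62 (1978), 35--41.

\bibitem{Lieb90} E.~H.~Lieb, \emph{Integral bounds for radar ambiguity functions and Wigner distributions}, J. Math. Phys. 31 (1990), 594--599.

\bibitem{LS} E.~H.~Lieb and J.~P.~Solovej, \emph{Proof of an entropy conjecture for Bloch coherent spin states and its generalizations}, Acta Math. 212 (2014), 379--398.

\bibitem{Neuman} A.~M.~Neuman, \emph{Functions of nearly maximal Gowers--Host--Kra norms on Euclidean spaces}, J. Geom. Anal. 30 (2020).

\bibitem{N23} F.~Nicola, \emph{Maximally localized Gabor orthonormal bases on locally compact Abelian groups}, arXiv:2305.02738.

\bibitem{N24} F.~Nicola, \emph{The wave function of stabilizer states and the Wehrl conjecture}, arXiv:2406.06173.

\bibitem{NRT} F.~Nicola, F.~Riccardi and P.~Tilli, \emph{An elementary approach to Wehrl-type entropy bounds in quantitative form}, arXiv:2512.04245.

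\bibitem{Wehrl} A.~Wehrl, \emph{On the relation between classical and quantum-mechanical entropy}, Rep. Math. Phys. 16 (1979), 353--358.

\bibitem{Werner} R.~F.~Werner, \emph{On the concentration of quantum states in phase space}, preprint mp\_arc 93-182 (1993).

\bibitem{Z} E.~I.~Zelenov, \emph{On the Wehrl entropy lower bound for a locally compact abelian group}, arXiv:2306.15357.

\end{thebibliography}

\end{document}
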